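# A short proof of Yagdjian's integral transform theorem for generalized Tricomi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yagdjian proved that an integral transform with a hypergeometric kernel maps solutions of $w_{rr}=Aw$ to solutions of an inhomogeneous equation for $\partial_t^2-t^\ell A$, for every $\ell>-2$. We show that this transform is an elementary average of $w$. The theorem then follows from two applications of the chain rule, without any differential equation or asymptotic expansion for the kernel. The proof also removes the restriction $\ell<4$ from the statement about the initial velocity, and gives a solution that is $C^2$ in time up to $t=0$.

## 1. The theorem

Fix $\ell>-2$ and put
$$
p=\ell+2>0,\qquad \phi(t)=\frac2p\,t^{p/2},\qquad \gamma=\frac{\ell}{2p},\qquad c_\ell=\Big(\frac p4\Big)^{-\ell/p}.
$$
Throughout, $T=\phi(t)$, $S=\phi(s)$ and $B=\phi(b)$. For $0<b<t$ and $0\le r\le T-B$, Yagdjian's kernel is
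$$
E(r,t;b)=c_\ell\,P^{-\gamma}F(\gamma,\gamma;1;Q/P),\qquad P=(T+B)^2-r^2,\quad Q=(T-B)^2-r^2 .
$$
Here $F(\gamma,\gamma;1;z)=\sum_{k\ge0}\big((\gamma)_k/k!\big)^2z^k$ is Gauss's series, with $(\gamma)_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$.

Let $U\subset\mathbb R^n$ be open, let $t_0>0$, and let $A=\sum_{|\alpha|\le m}a_\alpha(x)\partial_x^\alpha$ have smooth coefficients on $U$.

**Theorem.** *Let $w=w(x,r;b)$ be such that $\partial_x^\alpha w$ $(|\alpha|\le m)$, $w_r$ and $w_{rr}$ are continuous on $U\times[0,\phi(t_0)]\times[0,t_0]$. Suppose that*
$$
w_{rr}=Aw\qquad\text{for } x\in U,\quad 0<b<t_0,\quad 0<r<\phi(t_0)-\phi(b). \tag{1}
$$
*Put $f(x,b)=w(x,0;b)$ and*
$$
u(x,t)=\int_0^t db\int_0^{T-B}E(r,t;b)\,w(x,r;b)\,dr. \tag{2}
$$
*Then $\partial_x^\alpha u$ $(|\alpha|\le m)$, $u_t$ and $u_{tt}$ are continuous on $U\times[0,t_0]$, and $u(x,0)=u_t(x,0)=0$. At every point of $U\times(0,t_0]$,*
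$$
u_{tt}-t^\ell Au=f(x,t)+t^\ell\int_0^tE(0,t;b)\,w_r(x,0;b)\,db. \tag{3}
$$
*The integrals in (2) and (3) converge absolutely.*

Since $t^\ell=\phi'(t)^2$, this contains the main theorem of Yagdjian's paper [7, Theorem 1.3]. Under the same hypotheses, that theorem asserts that $u$ is continuous, that $u(x,0)=0$, and that (3) holds in the sense of distributions. It asserts the continuity of $u_t$ and $u_t(x,0)=0$ when $\ell<4$. All references to [7] are to the arXiv version.

## 2. Earlier proofs and what is new

Up to normalization, $E$ is the classical Riemann function of the Euler–Poisson–Darboux equation [2]. Barros-Neto and Gelfand [1] used it for the Tricomi operator, and Yagdjian [6] treated $A=\Delta$ with $\ell>0$.

The only proof I know for general $A$ and all $\ell>-2$ is the one in [7]. It regularizes (2), differentiates twice, and integrates by parts twice. It then cancels the interior terms using the hypergeometric equation, and checks that the terms on the characteristic $r=T-B$ cancel. The endpoint $b=0$ is handled with an appendix of eight lemmas, mostly about hypergeometric functions near $z=1$.

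Later treatments of the same kernel also start from its differential equation. Palmieri [5] verifies that equation directly for a wave equation with scale-invariant damping and mass. The shortest recent treatment I know is that of Li, Xin and Yin [4, §2]. They reduce the kernel equation to a Legendre equation and then apply Riemann's method in one space dimension. Both papers start at a regular initial time, so the endpoint difficulty does not arise there.

**What is new.** The proof below rests on the formula
$$
u(x,t)=t^2\int_0^1\!\!\int_0^1 W\Big(x,\ \phi(t)\sqrt{(1-\sigma^p)(1-\tau^p)}\,;\ t\sigma\tau\Big)\,\sigma\,d\sigma\,d\tau, \tag{4}
$$
where
$$
W(x,\rho;b)=\frac2\pi\int_0^{\pi/2}w(x,\rho\sin\theta;b)\,d\theta. \tag{5}
$$
The two time derivatives are then taken in two different coordinate systems, and each is a one-line computation. I have not found (4) or this argument in the literature.

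The kernel is never differentiated, so neither its equation nor the cancellation along the characteristic is needed. The integrand in (4) is continuous on a fixed compact set, so no regularization or hypergeometric estimate is needed. The only fact about $F$ that we use is its defining series. Compared with [7], we also remove the condition $\ell<4$ and obtain (3) pointwise, with $u_{tt}$ continuous up to $t=0$.

Two ingredients are classical. Identity (7) below is a form of the Mehler–Dirichlet integral for Legendre functions, and its proof passes through Laplace's integral; see [3, §7.4]. The mean (5) is Poisson's transmutation for the Bessel operator. We prove everything that we use about both.

## 3. Proof

Let $0<t\le t_0$ and $D_t=\{(b,s):0<b<s<t\}$. On $D_t$ define $R>0$ by
$$
R^2=(T^2-S^2)\Big(1-\frac{B^2}{S^2}\Big)=(T-B)^2-\Big(S-\frac{TB}{S}\Big)^2. \tag{6}
$$
In particular $R\le T-B$.

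### Step 1. The kernel as an elementary integral

We claim that, for $0<b<t$ and $0\le r<T-B$,
$$
E(r,t;b)=\frac2\pi\int_{\{s\in(b,t)\,:\,R>r\}}\frac{ds}{\sqrt{R^2-r^2}}. \tag{7}
$$

Put $y=4S^2$ and $y_\pm=(\sqrt P\pm\sqrt Q)^2$. Then $y_++y_-=4(T^2+B^2-r^2)$ and $y_+y_-=16T^2B^2$. Also $1/\phi'(s)=c_\ell(2S)^{-2\gamma}$. Hence
$$
R^2-r^2=\frac{(y_+-y)(y-y_-)}{4y},\qquad ds=c_\ell\,y^{-\gamma}\frac{dy}{4\sqrt y}.
$$
As a function of $S>0$, the expression (6) is positive only for $B<S<T$. So the domain in (7) corresponds to the whole interval $y_-<y<y_+$. Substitute
$$
y=P+Q-2\sqrt{PQ}\cos\theta=P\,\big|1-\sqrt{Q/P}\,e^{i\theta}\big|^2,\qquad 0<\theta<\pi .
$$
The right side of (7) becomes
$$
\frac{c_\ell}{\pi}\int_{y_-}^{y_+}\frac{y^{-\gamma}\,dy}{\sqrt{(y_+-y)(y-y_-)}}
=c_\ell P^{-\gamma}\,\frac1\pi\int_0^\pi\big|1-\sqrt{Q/P}\,e^{i\theta}\big|^{-2\gamma}d\theta .
$$
Apply Parseval's identity to $(1-\zeta)^{-\gamma}=\sum_k(\gamma)_k\zeta^k/k!$ on the circle $|\zeta|=\sqrt{Q/P}<1$. It shows that the last mean is $F(\gamma,\gamma;1;Q/P)$, which proves (7).

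### Step 2. The transform as an average

For $\rho>0$, (5) reads $W(x,\rho;b)=\frac2\pi\int_0^\rho w(x,r;b)(\rho^2-r^2)^{-1/2}dr$. Insert (7) into (2) and integrate first in $r$. Since $R\le T-B$, we get
$$
u(x,t)=\iint_{D_t}W(x,R;b)\,db\,ds. \tag{8}
$$
The same computation with $|w|$ in place of $w$ gives a finite result. This justifies the interchange and shows that (2) converges absolutely.

Now rescale to the unit square:
$$
s=t\sigma,\qquad b=t\sigma\tau,\qquad db\,ds=t^2\sigma\,d\sigma\,d\tau,\qquad R=T\sqrt{(1-\sigma^p)(1-\tau^p)}. \tag{9}
$$
This turns (8) into (4). By (4) and (5), the derivatives $\partial_x^\alpha u$ with $|\alpha|\le m$ can be taken under the integral signs and are continuous on $U\times[0,t_0]$.

### Step 3. Two time derivatives

We suppress $x$ from the notation. Put $G=\rho W_\rho$ and define
$$
I(t)=\frac{p}{2t}\iint_{D_t}\frac{G(R;b)}{1-(s/t)^p}\,db\,ds,\qquad
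J(t)=t^\ell\iint_{D_t}\frac{G_\rho(R;b)}{R}\,db\,ds .
$$
In the variables (9), these become
$$
I(t)=t^{1+p/2}\int(1-\tau^p)\,W_\rho(R;b)\,d\mu,\qquad
J(t)=\frac p2\,t^{p/2}\int G_\rho(R;b)\,d\mu,
$$
where
$$
d\mu=\frac{\sigma\,d\sigma\,d\tau}{\sqrt{(1-\sigma^p)(1-\tau^p)}}\quad\text{on }(0,1)^2 .
$$
The measure $\mu$ is finite, and $W_\rho$ and $G_\rho$ are continuous. So $I$ and $J$ converge absolutely, with bounds uniform in $t$. They extend continuously to $U\times[0,t_0]$, with value $0$ at $t=0$.

We use the following rule twice. Suppose that $h(t,z)$ is continuous for $t\ge a(z)\ge0$, is $C^1$ in $t$ for $t>a(z)$, and vanishes at $t=a(z)$. By the fundamental theorem of calculus and Fubini's theorem,
$$
\int_{\{a(z)<t\}}h(t,z)\,dz=\int_0^t\Big(\int_{\{a(z)<t'\}}\partial_th(t',z)\,dz\Big)dt', \tag{10}
$$
provided the right side converges absolutely. In our two applications the inner integrals are $I$ and $J$, so this condition has just been checked.

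*First derivative: hold $b$ and $s$ fixed.* The function $h=W(R;b)-f(b)$ vanishes at $t=s$, where $R=0$. From (6) and $\phi'(t)=pT/(2t)$,
$$
\partial_tR=\frac{p}{2t}\,\frac{R}{1-(s/t)^p},\qquad\text{so}\qquad
\partial_th=\frac{p}{2t}\,\frac{G(R;b)}{1-(s/t)^p}.
$$
Thus (8) and (10) give
$$
u(t)=\int_0^t(t-b)f(b)\,db+\int_0^tI(t')\,dt'. \tag{11}
$$

*Second derivative: hold $b$ and $\sigma=s/t$ fixed.* In the variables $(b,\sigma)$, the domain is $\{b>0,\ 0<\sigma<1,\ b/\sigma<t\}$, and
$$
I(t)=\iint\frac p2\,\frac{G(R;b)}{1-\sigma^p}\,db\,d\sigma,\qquad
J(t)=\iint t^{\ell+1}\frac{G_\rho(R;b)}{R}\,db\,d\sigma .
$$
Now $R^2=(1-\sigma^p)(T^2-B^2\sigma^{-p})$. Let $h$ be the integrand of $I$. It vanishes at $t=b/\sigma$, where $R=0$. Since $\frac p2T\phi'(t)=t^{\ell+1}$,
$$
\partial_tR=\frac{(1-\sigma^p)\,T\phi'(t)}{R},\qquad\text{so}\qquad
\partial_th=t^{\ell+1}\frac{G_\rho(R;b)}{R}.
$$
This is the integrand of $J$, so (10) gives $I(t)=\int_0^tJ(t')\,dt'$. Together with (11), this yields
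$$
u(t)=\int_0^t(t-t')\big(f(t')+J(t')\big)\,dt' .
$$
Therefore $u_t$ and $u_{tt}$ are continuous on $U\times[0,t_0]$, both $u$ and $u_t$ vanish at $t=0$, and
$$
u_{tt}=f+J. \tag{12}
$$

### Step 4. The equation

Differentiate (5), with $w_r$ and $w_{rr}$ evaluated at $r=\rho\sin\theta$:
$$
G_\rho=\frac2\pi\int_0^{\pi/2}\big(w_r\sin\theta+\rho\,w_{rr}\sin^2\theta\big)\,d\theta
=\frac2\pi\int_0^{\pi/2}\big(\rho\,w_{rr}-\partial_\theta(w_r\cos\theta)\big)\,d\theta .
$$
For $\rho=R$ and $0<\theta<\pi/2$ we have $0<r<T-B\le\phi(t_0)-\phi(b)$, so (1) applies. Hence
$$
\frac{G_\rho(R;b)}{R}=AW(R;b)+\frac{2}{\pi R}\,w_r(0;b).
$$
Integrate this over $D_t$. The first term gives $Au$, by Step 2. The second term is absolutely integrable because $\mu$ is finite, and (7) at $r=0$ says that $\frac2\pi\int_b^t ds/R=E(0,t;b)$. Thus
$$
J(t)=t^\ell Au+t^\ell\int_0^tE(0,t;b)\,w_r(0;b)\,db .
$$
With (12), this is (3). The theorem is proved. ∎

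## 4. Remarks

**The Cauchy problem.** If also $w_r(x,0;b)=0$, then $u$ is a classical solution of
$$
u_{tt}-t^\ell Au=f,\qquad u(x,0)=u_t(x,0)=0,
$$
for every $\ell>-2$. This is the case considered in [7, Theorem 1.5]. Formula (4) gives $Au=O(t^2)$ locally uniformly in $x$. So the term $t^\ell Au$ tends to zero as $t\to0$, even when $\ell<0$.

**Where (4) comes from.** This remark is motivation only and is not used above. For $f=t^ag(x)$ with $a\ge0$, the formal series solution of the Cauchy problem is
$$
\sum_{k\ge0}\frac{t^{a+2+kp}A^kg}{\prod_{j=0}^k(a+1+jp)\,\prod_{j=0}^k(a+2+jp)} .
$$
Each of the two products comes from a beta integral,
$$
\int_0^1\sigma^{c-1}(1-\sigma^p)^k\,d\sigma=\frac{p^kk!}{\prod_{j=0}^k(c+jp)} .
$$
Inserting both integrals gives (4), with $W=b^a\sum_k(\rho/2)^{2k}A^kg/(k!)^2$. This is the mean (5) of the formal solution $w=b^a\sum_kr^{2k}A^kg/(2k)!$ of (1).

## References

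1. J. Barros-Neto and I. M. Gelfand, *Fundamental solutions for the Tricomi operator*, Duke Math. J. 98 (1999), 465–483.
2. G. Darboux, *Leçons sur la théorie générale des surfaces*, vol. II, Gauthier-Villars, Paris, 1889.
3. N. N. Lebedev, *Special Functions and Their Applications*, Dover, New York, 1972.
4. Q. Li, Q. Xin and H. Yin, *Global small data radial symmetric solutions of 3D semilinear Euler-Poisson-Darboux equations*, arXiv:2608.29258.
5. A. Palmieri, *Integral representation formulae for the solution of a wave equation with time-dependent damping and mass in the scale-invariant case*, arXiv:1905.02408.
6. K. Yagdjian, *A note on the fundamental solution for the Tricomi-type equation in the hyperbolic domain*, J. Differential Equations 206 (2004), 227–252.
7. K. Yagdjian, *Integral transform approach to generalized Tricomi equations*, J. Differential Equations 259 (2015), 5927–5981; arXiv:1501.00069.
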